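\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Average Case Multichannel Sparse Recovery\\ for Every Dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $L$ signals that share a support of size $k$ in a dictionary of $N$ atoms. Existing average-case results show that additional channels help when the dictionary is incoherent or well conditioned. We prove that no such condition is needed. For every dictionary, every support, and Gaussian coefficients with arbitrary row variances, a polynomial-time algorithm finds at most $(1+\epsilon)k$ atoms that fit the signals with an error of the order of the noise. For fixed $\epsilon$ it uses $O(\log N\,(\log\log\kappa)^2)$ channels, where $\kappa\ge N$ bounds the signal-to-noise ratio, and the factor $\log N$ is necessary. Under Gaussian noise the error is within a constant factor of that of an oracle that knows the support. Without noise, a number of channels polylogarithmic in the input size gives exact recovery whenever any $(1+\epsilon)k+1$ columns are linearly independent; independence of any $k+1$ columns is already required for uniqueness. For worst-case coefficients, in contrast, the sparsity is known to be hard to approximate within a nearly polynomial factor. The algorithm reweights the atoms using deliberately noisy views of the data, and the analysis limits what it learns about each row of coefficients.
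\end{abstract}

\section{Introduction}

In multichannel sparse recovery one observes $Y=AX$, possibly with noise, where $A$ is a known $n\times N$ dictionary and $X$ is an $N\times L$ matrix with $k$ nonzero rows. Very little is needed for $Y$ to determine $X$. If the nonzero entries are generic, it suffices that any $k+1$ columns of $A$ be linearly independent. Finding the sparsest representation, however, is NP-hard \cite{Nat}.

Guarantees for efficient general-purpose methods therefore ask much more of $A$, such as small coherence, a restricted isometry, or a bounded restricted condition number. For worst-case coefficients some condition of this kind cannot be avoided, under standard complexity assumptions \cite{FKT,ZWJ}. In sparse least squares, for instance, the support of the output grows linearly with the restricted condition number \cite{AS}, and this dependence is optimal under a small-set expansion hypothesis \cite{LMW}. Additional channels do not help in the worst case, since they may all carry the same signal.

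This led Gribonval, Rauhut, Schnass and Vandergheynst \cite{GRSV} and Eldar and Rauhut \cite{ER} to fix the support and draw the nonzero coefficients at random. They showed that the failure probability of greedy methods and of $\ell_{2,1}$-minimization then decays exponentially in $L$. Their hypotheses on $A$ are weaker than the worst-case ones, but they still exclude strongly correlated atoms. At the other extreme, when $L\ge k$ the data span the whole signal subspace, and MUSIC recovers the support using only linear independence \cite{FB,DE}. It is natural to ask whether a small number of channels already makes the problem tractable for all dictionaries.

We show that it does, if the output may contain $(1+\epsilon)k$ atoms. We keep the probability model of \cite{GRSV,ER} and remove the conditions on the dictionary and on the support. Our main result, Theorem~\ref{thm:main}, has the following consequences for each fixed $\epsilon>0$. All of them are achieved in polynomial time.
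\begin{itemize}
\item Under Gaussian noise of variance $\sigma^2$ and a signal-to-noise ratio polynomial in $N$, $O(\log N(\log\log N)^2)$ channels suffice to select $(1+\epsilon)k$ atoms with squared prediction error $O(\sigma^2kL)$. Least squares on the true support has the same order of error. No method can give this guarantee with $o(\log N)$ channels.
\item Without noise, a number of channels polylogarithmic in the input size suffices to recover $X$ exactly, provided that any $(1+\epsilon)k+1$ columns of $A$ are linearly independent. The submatrices of $A$ may be exponentially ill conditioned.
\item With that many channels, signals that are jointly $k$-sparse in an arbitrary redundant dictionary are recovered from $\lfloor(1+\epsilon)k\rfloor+1$ generic measurements per channel.
\end{itemize}

To our knowledge, earlier polynomial-time guarantees of this type with $L\ll k$ all assume that $A$ is well conditioned, random, or specially structured. This includes the rank-aware and subspace-augmented methods \cite{DE,LBJ,KLY,BD} and the fast rates for the group Lasso \cite{LPGT}. Wipf and Rao \cite{WR} showed that sparse Bayesian learning is insensitive to correlations among the atoms when the nonzero rows of $X$ are exactly orthogonal, which requires $L\ge k$. The closest result for arbitrary dictionaries is that of Chandrasekaran, Meka and Stavropoulos \cite{CMS}. They treat the complementary model of one channel, arbitrary coefficients and a uniformly random support, and obtain small prediction error from a number of measurements polynomial in $k$. Their bound, like ours, depends doubly logarithmically on a condition number. Adaptive rescaling for a structured class of correlated designs is studied in \cite{KKMR}.

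Our algorithm gives each atom a budget and changes the inner product so that the leverage score of each atom matches its budget. Atoms that correlate with the data then have their budgets increased. Random coefficients do not cancel, so the atoms of the support keep gaining budget until they are effectively projected out. The difficulty is that the inner product depends on the data, and the same few channels are reused in very many rounds. We therefore let the algorithm see one random channel per round, with added noise of random size. We show that the information it gains about a row of $X$ is controlled by the progress it makes on that same row.

Several ingredients come from earlier work. Prescribing leverage scores is a regularized form of the Forster transform \cite{For,HM}, and our procedure for doing so resembles that of \cite{CLM}. The multiplicative updates follow \cite{Lit,Cla}. Adding noise to permit the reuse of data comes from differential privacy and adaptive data analysis \cite{HR,DFH}, and separate accounting for each individual appears in \cite{FZ}.

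Section~\ref{sec:prob} states the model and recalls known results. Section~\ref{sec:cond} derives a deterministic recovery condition, and Section~\ref{sec:alg} describes the algorithm. In Section~\ref{sec:avg} we prove that the algorithm meets the condition with high probability. Exact recovery is treated in Section~\ref{sec:exact}, and Section~\ref{sec:comp} discusses how far the results can be improved.

We write $a_j$ for the $j$th column of $A$, and $X^j$ and $X_i$ for the rows and columns of $X$. The submatrix with columns in $T$ is $A_T$, and $P_T$ is the orthogonal projection onto its range. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. The field $\F$ is $\mathbb R$ or $\mathbb C$. A standard Gaussian $G\in\F$ has $\E|G|^2=1$ and is circularly symmetric in the complex case. Constants in $O(\cdot)$ are absolute, except where $\epsilon$ is said to be fixed. Running times count arithmetic operations on real numbers, including square roots and draws of uniform and Gaussian variables.

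\section{Multichannel Sparse Recovery}\label{sec:prob}

\subsection{Problem Formulation}

Let $A\in\F^{n\times N}$ be any matrix, scaled so that $0<\|a_j\|\le1$. Let $S\subset\{1,\dots,N\}$ be any set of size $k\ge1$. We observe
\begin{equation}\label{eq:model}
Y=AX+Z,\qquad X^j=\sigma_j\Phi^j\ \ (j\in S),\qquad X^j=0\ \ (j\notin S).
\end{equation}
The numbers $\sigma_j>0$ are arbitrary and unknown, and $\Phi\in\F^{k\times L}$ has independent standard Gaussian entries. The noise $Z$ is deterministic. Random noise that is independent of $\Phi$ is covered by conditioning.

We say that $Z$ has \emph{level} $\nu>0$ if
\begin{equation}\label{eq:level}
\|P_TZ\|^2\le\nu L(|T|+k)\qquad\text{for all }T\subset\{1,\dots,N\}.
\end{equation}
Every $Z$ has level $\nu$ when $\nu\ge\|Z\|^2/(kL)$. If $Z$ has independent centered Gaussian entries of variance $\sigma^2$, $\delta\le1/2$ and $L\ge6\log(N/\delta)$, then $Z$ has level $3\sigma^2$ with probability at least $1-\delta$. Indeed, $\|P_TZ\|^2\le\sigma^2(2|T|L+3u)$ except with probability $e^{-u}$ \cite{LM}. It remains to take $u=|T|\log(2N/\delta)$ and sum over nonempty $T$.

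The goal is to find a set $T$, not much larger than $S$, for which $P_TY$ is close to $AX$.

\subsection{Known Results}

The following is the main average-case guarantee for convex relaxation in \cite{ER}.

\begin{proposition}[\cite{ER}]\label{prop:ER}
Let $\F=\mathbb R$ and $Z=0$. Suppose that $A_S$ has full column rank and that $\|A_S^\dagger a_j\|\le\alpha<1$ for all $j\notin S$. Then $\ell_{2,1}$-minimization recovers $X$ with probability at least $1-N\exp(-\frac L2(\alpha^{-2}-\log\alpha^{-2}-1))$.
\end{proposition}

When both the dictionary and the coefficients are arbitrary, even a rough approximation is out of reach.

\begin{proposition}[\cite{FKT}]\label{prop:FKT}
Let $\gamma\in(0,1)$. Unless NP has randomized quasi-polynomial-time algorithms, no randomized polynomial-time algorithm can do the following for all inputs: given $k$, a Boolean matrix $A$, and a vector $y=Ax$ with $x$ $k$-sparse, find $x'$ with at most $k\,2^{\log^{1-\gamma}N}$ nonzero entries and $\|Ax'-y\|\le1$.
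\end{proposition}

Taking $Y=(y|\cdots|y)$ transfers this hardness to any number of channels. Neither proposition is used in our proofs.

\section{A Recovery Condition}\label{sec:cond}

We relax the choice of a set $T$ to the choice of weights $w\in[0,\infty]^N$. Define the Hermitian matrix $M=M(w)$ by
\begin{equation}\label{eq:M}
y^*My=\min_{z\in\F^N}\ \|y-Az\|^2+\sum_j|z_j|^2/w_j ,
\end{equation}
where $z_j=0$ is imposed if $w_j=0$. Then $0\preceq M\preceq I$, and $M$ is nonincreasing in each weight. If $w$ is infinite on $T$ and zero elsewhere, then $M=I-P_T$. Thus $d(w)=\tr(I-M)$ plays the role of $|T|$.

For finite weights, $M=(I+\sum_jw_ja_ja_j^*)^{-1}$. In this case we put
\[
B=M^{1/2},\qquad u_j=\frac{Ba_j}{\|Ba_j\|},\qquad\tau_j=w_j\|Ba_j\|^2 .
\]
The numbers $\tau_j$ are the \emph{leverage scores}. They lie in $[0,1)$ and satisfy
\begin{equation}\label{eq:frame}
\sum_j\tau_ju_ju_j^*=B(M^{-1}-I)B=I-M,\qquad\sum_j\tau_j=d(w).
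\end{equation}

The next lemma shows that the relaxation loses nothing. Its first assertion is a known property of determinantal sampling; see \cite{DKM}.

\begin{lemma}\label{lem:round}
The matrix $M(w)$ is a convex combination of the matrices $I-P_T$. Given $\vartheta>0$, one can compute in polynomial time a set $T=T(w)$ of linearly independent atoms with
\[
F(T):=\|(I-P_T)Y\|^2+\vartheta|T|\le\tr(Y^*MY)+\vartheta\,d(w).
\]
\end{lemma}

\begin{proof}
Fix $j$, and let $M_0$ be the matrix obtained by setting $w_j=0$. Minimizing over $z_j$ last in \eqref{eq:M} gives
\[
M=M_0-\frac{M_0a_ja_j^*M_0}{1/w_j+a_j^*M_0a_j},
\]
with $M=M_0$ if $M_0a_j=0$. So $M$ lies on the segment between its values at $w_j=0$ and $w_j=\infty$. Induction over $j$ proves the first assertion.

The right side of the claimed inequality is affine in $M$. We can therefore move each weight in turn to $0$ or $\infty$ without increasing it. Let $T$ be a maximal independent subset of the atoms whose weight is then infinite.
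\end{proof}

It follows that the noise is controlled for all weights at once. Put $\omega=2\sqrt{\nu kL}$, and let $\Pi$ be the orthogonal projection onto the range of $BA_S$.

\begin{lemma}\label{lem:noise}
If $Z$ has level $\nu$, the weights are finite, and $d(w)\le2k$, then
\[
\|(I-M)^{1/2}Z\|\le\omega,\qquad\|\Pi BZ\|\le\omega .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:level} we may replace $|T|$ by $\tr P_T$, by passing to an independent subset. Lemma~\ref{lem:round} then gives
\[
\tr\big(Z^*(I-M(w'))Z\big)\le\nu L(d(w')+k)
\]
for all weights $w'$. The choice $w'=w$ proves the first bound.

Now let $w'$ be infinite on $S$ and equal to $w$ elsewhere. By \eqref{eq:M}, $M(w')=B(I-\Pi)B$. Hence $d(w')\le d(w)+k\le3k$ and $B\Pi B=M-M(w')\preceq I-M(w')$. This proves the second bound.
\end{proof}

\begin{theorem}\label{thm:cond}
Let $Z$ have level $\nu$, let $0<\eta\le1/10$, and let $\vartheta=\eta^{-3}\nu L$. Suppose that finite weights $w$ satisfy $d(w)\le2k$ and
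\begin{equation}\label{eq:good}
\|BAX\|\le\omega/\eta .
\end{equation}
Then every set $T$ with $F(T)\le F(T(w))$ satisfies
\[
|T|\le d(w)+13\eta k,\qquad\|P_TY-AX\|^2\le7\eta^{-3}\nu kL .
\]
\end{theorem}

\begin{proof}
Let $V=BAX$, so that $\Pi V=V$. By Lemma~\ref{lem:noise},
\[
\|BY\|^2\le\|V\|^2+2\omega\|V\|+\|Z\|^2\le\|Z\|^2+12\eta\vartheta k .
\]
The columns of $U=P_TY-AX$ lie in the range of $A_{T\cup S}$, and $(I-P_T)Y=Z-U$. Therefore
\[
\|(I-P_T)Y\|^2\ge\|Z\|^2+\tfrac12\|U\|^2-2\|P_{T\cup S}Z\|^2
\ge\|Z\|^2+\tfrac12\|U\|^2-2\eta^3\vartheta(|T|+2k).
\]
Combining these bounds with Lemma~\ref{lem:round} yields
\[
\frac{\|U\|^2}{2\vartheta}+(1-2\eta^3)|T|\le d(w)+12\eta k+4\eta^3k\le3.3k .
\]
This gives the error bound and $|T|\le4k$. Substituting the latter in the term $2\eta^3|T|$ gives the bound on $|T|$.
\end{proof}

\section{The Reweighting Algorithm}\label{sec:alg}

The algorithm searches for weights that satisfy \eqref{eq:good} with $d(w)$ close to $k$. Besides $A$ and $Y$ it receives $k$, $\nu$, an accuracy $\epsilon\in(0,1)$, a failure probability $\delta\in(0,1/2]$, and a number
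\begin{equation}\label{eq:kappa}
\kappa\ge\max\big\{16,\ N/\delta,\ \max_j\sigma_j^2/\nu\big\}.
\end{equation}
With a small absolute constant $c_0\le1/30$, it uses the parameters
\begin{gather*}
\eta=c_0\epsilon,\qquad m=(1+\epsilon/2)k,\qquad\Lambda=\log(N/\delta),\qquad R=\lceil\eta^{-2}\Lambda\rceil,\qquad\vartheta=\eta^{-3}\nu L,\\
J=\lceil\log_2(2L\kappa)\rceil,\qquad\Omega=8R^2L(J+1),\qquad\lambda=8\eta^{-2}\log\Omega,\qquad W=N\kappa\Omega .
\end{gather*}
We will often use that $1$, $1/\eta$ and $\Lambda/\eta$ are all $O(\eta R)$.

\subsection{Balancing}

Each atom has a \emph{budget} $p_j>0$ and a weight $w_j\in[0,W]$. We call it \emph{active} if $w_j<W$. Suppose that $\tau_j\le(1+\eta)p_j$ for all $j$, as is the case when $w=0$. To \emph{balance} the weights, repeat the following step as long as possible. Take the first active $j$ with $\tau_j<p_j$, and increase $w_j$ until $\tau_j=(1+\eta)p_j$ or $w_j=W$.

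\begin{lemma}\label{lem:bal}
Balancing stops after $O(N\eta^{-1}\log(2+W/\min_jp_j))$ steps. At that point $\tau_j\le(1+\eta)p_j$ for all $j$. Active atoms satisfy $p_j\le\tau_j<1$, and inactive atoms satisfy $\|Ba_j\|^2<1/W$.
\end{lemma}

\begin{proof}
As a function of $w_j$, we have $\tau_j=w_j\alpha/(1+w_j\alpha)$ with $\alpha=a_j^*M_0a_j\in(0,1]$, so each step is explicit. Increasing $w_j$ cannot increase the other leverage scores, so the upper bounds persist. The first step at $j$ makes $w_j\ge\min\{W,p_j\}$. Each later step at $j$ either reaches $W$ or multiplies $w_j$ by at least $1+\eta$, because $\tau_j/w_j$ decreases in $w_j$. This bounds the number of steps. The other claims follow from the stopping rule and from $\tau_j<1$.
\end{proof}

\subsection{A Randomized Test}

Let $H$ be the Huber function, $H(t)=t^2$ for $0\le t\le1$ and $H(t)=2t-1$ for $t\ge1$. Put $\Delta=1/H(kL)$. We compare correlations with a random threshold $r\in(0,kL]$ after adding noise of size $\rho(r)$, where
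\begin{equation}\label{eq:r}
\P(r\le t)=\Delta H(t)\quad(0\le t\le kL),\qquad\rho(r)=\lambda^{-1/2}\min\{r,r^{3/4}\}.
\end{equation}
A correlation $c\in\F$ passes this test with probability $\pi(c)=\P(|c+\rho(r)G|>r)$, where $G$ is a standard Gaussian independent of $r$.

\begin{lemma}\label{lem:test}
Let $c\in\F$ and $s\ge0$.
\begin{itemize}
\item[(a)] $\pi(c)\le\Delta\big((1-\eta)^{-2}|c|^2+1/\Omega\big)$.
\item[(b)] If $|c|\le kL$, then $\pi(c)\ge\Delta\big((1+\eta)^{-2}H(|c|)-1/\Omega\big)$.
\item[(c)] If $s\le\eta$ and $G'$ is a standard Gaussian, then $\E\,\pi(c+\sqrt s\,G')\ge(1-\eta)\Delta s$.
\item[(d)] $\E\min\{1,s/\rho(r)^2\}\le\Delta(5\lambda s\log\Omega+1/\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:test}.
\end{proof}

Parts (c) and (d) explain the design. An unknown coefficient of variance $s$ passes the test at a rate at least proportional to $s$. The rate at which the test reveals the coefficient is at most proportional to $s$, up to a negligible term. The linear part of $H$ keeps the ratio of the two rates independent of $k$.

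\subsection{The Algorithm}

Set $p_j=1/N$ for all $j$. The algorithm performs a sequence of \emph{sweeps}, and the budgets carry over from one to the next. A sweep starts from $w=0$ and visits the scales
\[
\beta^2=2^J\nu,\ 2^{J-1}\nu,\ \dots,\ \nu
\]
in this order. At each scale it performs $8RL/\Delta$ \emph{rounds} of the following form.
\begin{enumerate}
\item Balance the weights, starting from their current values.
\item Draw independently a uniform channel $i\in\{1,\dots,L\}$, a threshold $r$ as in \eqref{eq:r}, and a standard Gaussian vector $g\in\F^n$. Form
\[
o=\beta^{-1}BY_i+\rho(r)g .
\]
\item \emph{Mark} every active atom with $|u_j^*o|>r$, and multiply its budget by $1+\eta$.
\item If $\sum_jp_j>m$, divide all budgets by $1+\eta$ and \emph{interrupt} the sweep.
\end{enumerate}
At the end of each sweep, interrupted or not, the set $T(w)$ of Lemma~\ref{lem:round} is recorded. The algorithm stops after the first uninterrupted sweep, or after $R$ sweeps. It returns the recorded set with the smallest value of $F$. The recorded sets have no influence on later rounds.

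\begin{lemma}\label{lem:facts}
Every run has the following properties.
\begin{itemize}
\item[(a)] There are at most $\Omega/\Delta$ rounds, and $M$ is nonincreasing within each sweep.
\item[(b)] After step 1 of each round, $\sum_jp_j\le m$ and $d(w)\le(1+\eta)m\le2k$.
\item[(c)] Each atom is marked at most $(1+O(\eta))R$ times.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. Step 3 multiplies the total budget by at most $1+\eta$, so step 4 restores the bound $m$. Now (b) follows from \eqref{eq:frame} and Lemma~\ref{lem:bal}. Only atoms with $p_j<1$ are marked, so $p_j\le1+\eta$ at all times. There are at most $R$ divisions. Hence an atom is marked at most $R+1+\log N/\log(1+\eta)$ times, which gives (c).
\end{proof}

\section{Average Case Analysis}\label{sec:avg}

We can now state the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $Y$ be given by \eqref{eq:model}, with $A$, $S$ and $(\sigma_j)$ arbitrary and with $Z$ of level $\nu$. Let $\epsilon\in(0,1)$ and $\delta\in(0,1/2]$, and let $\kappa$ satisfy \eqref{eq:kappa}. If
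\begin{equation}\label{eq:L}
L\ge C\epsilon^{-5}\log(N/\delta)\,\log^2(\epsilon^{-1}\log\kappa),
\end{equation}
then with probability at least $1-\delta$ the algorithm returns a set $T$ of linearly independent atoms with
\[
|T|\le(1+\epsilon)k,\qquad\|P_TY-AX\|^2\le C\epsilon^{-3}\nu kL .
\]
The running time is polynomial in $n$, $N$, $L$ and $\log\kappa$.
\end{theorem}

For fixed $\epsilon$ the squared error is thus $O(\|Z\|^2)$ for general noise and $O(\sigma^2kL)$ for Gaussian noise. In the latter case, projecting onto the true support has expected squared error $\sigma^2kL$ when $A_S$ has full rank.

In the proof we fix $c_0$ first and $C$ afterwards. The constants in $O(\eta)$ depend on neither. For large $C$, condition \eqref{eq:L} implies
\begin{equation}\label{eq:L2}
L\ge400\,\eta^{-5}\Lambda\log^2\Omega .
\end{equation}
This is checked in Appendix~\ref{app:aux}, which also contains the proof of the following standard inequality.

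\begin{lemma}\label{lem:mart}
Let $\xi_t\in[0,1]$ be adapted to a filtration, and let $\mu_t$ be its conditional mean given the past. Each of the inequalities
\[
\sum_{s\le t}\xi_s\le(1+\eta)\sum_{s\le t}\mu_s+\frac{4\Lambda}\eta,\qquad
\sum_{s\le t}\xi_s\ge(1-\eta)\sum_{s\le t}\mu_s-\frac{4\Lambda}\eta
\]
holds for all $t$ simultaneously with probability at least $1-e^{-4\Lambda}$.
\end{lemma}

We number the rounds consecutively across sweeps. A subscript $t$ refers to the values in round $t$ after balancing. All summands are zero once the algorithm has stopped. Define
\[
x_{j,t}=\frac{\sigma_j^2\|B_ta_j\|^2}{\beta_t^2}\quad(j\in S),\qquad
c_{ji,t}=\frac{u_{j,t}^*B_tY_i}{\beta_t},\qquad
e_t=\frac{\|B_tAX\|^2}{L\beta_t^2}.
\]
These are the energy of atom $j$, its correlation with channel $i$, and the total signal energy, all relative to the current scale.

\subsection{The Energy of One Atom}

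The next lemma is the central step. It shows that an atom of the support cannot keep its energy for long without being marked, although the weights depend on the data.

\begin{lemma}\label{lem:clock}
Assume \eqref{eq:L2} and fix $j\in S$. With probability at least $1-2e^{-4\Lambda}$,
\[
\Delta\sum_tx_{j,t}\le(1+O(\eta))R,\qquad\text{and}\qquad x_{j,t}\le\frac1{2L}\ \text{ for all }t.
\]
\end{lemma}

\begin{proof}
Condition on all rows of $\Phi$ except $\Phi^j$. Write $x_t=x_{j,t}$ and $K_t=\Delta\sum_{s\le t}x_s$. Let $\mathcal G_t$ be generated by $(i_s,r_s,o_s)_{s\le t}$. The weights, budgets and scale of round $t$ are $\mathcal G_{t-1}$-measurable.

\emph{The conditional law of the row.} Given $\mathcal G_{t-1}$, the pair $(i_t,r_t)$ is independent of $\Phi^j$, and
\[
o_t=\sqrt{x_t}\,u_{j,t}\Phi_{ji_t}+f_t+\rho(r_t)g_t,
\]
where $f_t$ is determined by $\mathcal G_{t-1}$ and $i_t$. So each round multiplies the likelihood of $\Phi^j$ by a Gaussian factor in the single entry $\Phi_{ji_t}$. By Bayes' rule, given $\mathcal G_{t-1}$, the entries $\Phi_{ji}$ are independent Gaussians with variances
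\[
v_{i,t}=\Big(1+\sum_{s<t,\ i_s=i}x_s/\rho(r_s)^2\Big)^{-1}.
\]
Put $\zeta_s=\min\{1,x_s/\rho(r_s)^2\}$. Since $1-(1+a)^{-1}\le\min\{1,a\}$, and the right side is subadditive,
\begin{equation}\label{eq:vbar}
\bar v_t:=\frac1L\sum_iv_{i,t}\ge1-\frac1L\sum_{s<t}\zeta_s .
\end{equation}

\emph{What is revealed.} By Lemmas~\ref{lem:test}(d), \ref{lem:facts}(a) and \ref{lem:mart}, except with probability $e^{-4\Lambda}$ we have, for all $t$,
\[
\sum_{s\le t}\zeta_s\le2(5\lambda K_t\log\Omega+1)+4\Lambda/\eta .
\]
If $K_t\le2R$, the right side is at most $400\eta^{-4}\Lambda\log^2\Omega\le\eta L$. On this event, \eqref{eq:vbar} shows that
\begin{equation}\label{eq:imp1}
K_{t-1}\le2R\quad\Longrightarrow\quad\bar v_t\ge1-\eta .
\end{equation}

\emph{What is gained.} Let $\mu_t$ be the probability, given $\mathcal G_{t-1}$, that $j$ is marked in round $t$. Given $\mathcal G_{t-1}$, the correlation $c_{ji,t}$ is Gaussian with variance $x_tv_{i,t}$. Whatever its mean, Lemma~\ref{lem:test}(c) gives
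\begin{equation}\label{eq:gain}
\mu_t\ge(1-\eta)\Delta x_t\bar v_t\qquad\text{if $j$ is active and }x_t\le\eta .
\end{equation}
By Lemmas~\ref{lem:facts}(c) and \ref{lem:mart}, except with probability $e^{-4\Lambda}$,
\begin{equation}\label{eq:mu}
\sum_t\mu_t\le(1+O(\eta))R .
\end{equation}

\emph{The schedule of scales.} We claim that, deterministically,
\begin{equation}\label{eq:imp2}
K_{t-1}\le2R\quad\Longrightarrow\quad x_t\le\frac1{2L}\le\eta .
\end{equation}
At the first scale of a sweep, $x_t\le\kappa2^{-J}\le1/(2L)$. At any other scale, the same sweep has completed $8RL/\Delta$ rounds at the preceding scale. Each such round $s$ has $x_s\ge x_t/2$, because $M$ is nonincreasing. Hence $4RLx_t\le K_{t-1}\le2R$, as claimed.

\emph{Induction.} Work on the two events above. We have $K_0=0$. Suppose that $K_{t-1}\le2R$. Then the conclusions of \eqref{eq:imp1} and \eqref{eq:imp2} hold in every round $s\le t$. If $j$ is inactive in round $s$, then $x_s\le\kappa/W\le1/\Omega$ by Lemma~\ref{lem:bal}. Such rounds contribute at most $1$ to $K_t$. For the other rounds we use \eqref{eq:gain} and \eqref{eq:mu}, and obtain
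\[
K_t\le1+(1-\eta)^{-2}\sum_{s\le t}\mu_s\le(1+O(\eta))R .
\]
This is at most $2R$ when $c_0$ is small. The induction continues, and both claims follow.
\end{proof}

\subsection{The Cost of One Round}

We next compare the budget gained by all $N$ atoms with the progress of the $k$ atoms in the support. This step is deterministic.

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:L2}. Consider a round in which \eqref{eq:good} fails, and suppose that $x_{j,t}\le1/(2L)$ and $\|\Phi^j\|^2\le(1+\eta)L$ for all $j\in S$. Then $|c_{ji,t}|\le kL$ for all $j\in S$ and all $i$, and
\begin{align}
\sum_{j\ \mathrm{active}}p_{j,t}\,\frac1L\sum_i|c_{ji,t}|^2&\le(1+\eta)^2e_t,\label{eq:cost}\\
(1-3\eta)e_t&\le\frac12\sum_{j\in S\ \mathrm{active}}\Big((1+\eta)x_{j,t}+\frac1L\sum_iH(|c_{ji,t}|)\Big).\label{eq:prog}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $t$ and put $V=BAX$, so that $\omega<\eta\|V\|$. The triangle inequality gives $\|V\|/\beta\le\sum_{j\in S}\sqrt{x_j}\|\Phi^j\|\le k$. For $j\in S$ we have $\Pi u_j=u_j$. Lemma~\ref{lem:noise} and $\beta^2\ge\nu$ therefore give $|c_{ji}|\le k+2\sqrt{kL}\le kL$.

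Active atoms have $p_j\le\tau_j$. The contractions $B$ and $(I-M)^{1/2}$ commute. By \eqref{eq:frame} and Lemma~\ref{lem:noise},
\[
\sum_{j\ \mathrm{active}}p_j\|u_j^*BY\|^2\le\|(I-M)^{1/2}BY\|^2\le(\|V\|+\omega)^2 .
\]
This proves \eqref{eq:cost}.

Let $V'=\sum_{j\in S\ \mathrm{active}}Ba_jX^j$. By Lemma~\ref{lem:bal}, $\|V'-V\|\le k\sqrt{2L\kappa\nu/W}\le\omega$. By Lemma~\ref{lem:noise}, $\|\Pi BY-V\|\le\omega$. Consequently
\[
(1-3\eta)\|V\|^2\le\Re\langle V',\Pi BY\rangle=\Re\langle V',BY\rangle
\le\beta^2\sum_{j\in S\ \mathrm{active}}\sum_i\sqrt{x_j}\,|\Phi_{ji}|\,|c_{ji}| .
\]
For $0\le a\le1$ and $c\ge0$ we have $2ac\le a^2+H(c)$. Indeed, the difference is $(a-c)^2$ for $c\le1$ and $(1-a)(2c-1-a)$ for $c\ge1$. Applying this with $a=\sqrt{x_j}|\Phi_{ji}|\le1$ proves \eqref{eq:prog}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Q=\sum_t\sum_{j\text{ marked in round }t}p_{j,t}$, so that marking adds $\eta Q$ to the total budget over the whole run. Given $\Phi$ and all earlier rounds, an active atom $j$ is marked in round $t$ with probability $\pi_{j,t}=\frac1L\sum_i\pi(c_{ji,t})$. Consider the following events.
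\begin{itemize}
\item[(i)] For all $j\in S$, $\|\Phi^j\|^2\le(1+\eta)L$.
\item[(ii)] For all $j\in S$, the conclusions of Lemma~\ref{lem:clock} hold.
\item[(iii)] For all $j\in S$, $\sum_{t:\,j\ \mathrm{active}}\pi_{j,t}\le(1+O(\eta))R$.
\item[(iv)] $Q\le(1+\eta)\sum_t\sum_{j\ \mathrm{active}}p_{j,t}\pi_{j,t}+4m\Lambda/\eta$.
\end{itemize}
Each bound in (i) fails with probability at most $e^{-\eta^2L/8}\le e^{-4\Lambda}$, by the chi-square tail bound. Each bound in (iii) fails with probability at most $e^{-4\Lambda}$, by Lemmas~\ref{lem:facts}(c) and \ref{lem:mart}. The same is true of (iv), by Lemma~\ref{lem:mart} applied to the marked budget divided by $m$. Since $N/\delta\ge2$, the total failure probability is at most $(4k+1)e^{-4\Lambda}\le\delta$.

Assume (i)--(iv). We show that \eqref{eq:good} holds in some round. Suppose that it does not. Then Lemma~\ref{lem:energy} applies in every round. By (iii) and Lemmas~\ref{lem:test}(b) and \ref{lem:facts}(a), every $j\in S$ satisfies
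\[
\Delta\sum_{t:\,j\ \mathrm{active}}\frac1L\sum_iH(|c_{ji,t}|)\le(1+O(\eta))R .
\]
We sum \eqref{eq:prog} over all rounds and use this bound together with (ii). The result is
\begin{equation}\label{eq:total}
\Delta\sum_te_t\le(1+O(\eta))kR .
\end{equation}

At the last scale of a sweep, $\beta^2=\nu$, and the failure of \eqref{eq:good} means that $e_t>4k/\eta^2$. An uninterrupted sweep would thus contribute more than $32kRL/\eta^2$ to \eqref{eq:total}, which is impossible. So there are $R$ interruptions. Each removes more than $\eta m/(1+\eta)$ from the total budget, whose initial value is $1$. Hence $1+\eta Q\ge R\eta m/(1+\eta)$, and
\[
Q\ge(1-O(\eta))mR .
\]
On the other hand, (iv), Lemma~\ref{lem:test}(a), \eqref{eq:cost} and \eqref{eq:total} give
\[
Q\le(1+\eta)\Big(\frac{(1+\eta)^2}{(1-\eta)^2}\,\Delta\sum_te_t+m\Big)+\frac{4m\Lambda}\eta\le(1+O(\eta))kR .
\]
Thus $m\le(1+O(\eta))k$. For small $c_0$ this contradicts $m=(1+\epsilon/2)k$.

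So \eqref{eq:good} holds in some round. By Lemma~\ref{lem:facts}(a) it also holds in the last round of the same sweep, whose set $T(w)$ is recorded. Theorem~\ref{thm:cond} and Lemma~\ref{lem:facts}(b) show that the output satisfies $|T|\le(1+\eta)m+13\eta k\le(1+\epsilon)k$ and the stated error bound.

For the running time, note that $R$ and $1/\eta$ are at most $L$, and that all budgets are at least $N^{-1}(1+\eta)^{-R}$. Lemmas~\ref{lem:bal} and \ref{lem:facts}(a) then bound the number of steps by a polynomial. The matrix square root need not be computed. Step 3 uses only $M$ and the Gaussian vector $Bg$ of covariance $M$, which can be drawn from a Cholesky factor. \qed

\section{Exact Recovery}\label{sec:exact}

Without noise we may choose $\nu$ exponentially small, because it enters \eqref{eq:L} only through $\log\log\kappa$. We say that an instance has \emph{precision} $b\ge\max\{N,\log_2(1/\delta)\}$ if
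\begin{itemize}
\item $2^{-b}\le\sigma_j\le2^b$ for all $j\in S$, and
\item every nonzero distance $\|(I-P_T)a_j\|$ is at least $2^{-b}$.
\end{itemize}
Every instance has some finite precision. Squared distances are ratios of Gram determinants. For rational $A$ and $\sigma_j$, we can therefore take $b$ polynomial in their total bit length.

\begin{corollary}\label{cor:exact}
Let $Z=0$, let the instance have precision $b$, and suppose that
\[
L\ge C'\epsilon^{-5}\log(N/\delta)\log^2(2b/\epsilon)
\]
for a suitable absolute constant $C'$. In time polynomial in $n$, $N$, $L$ and $b$, the algorithm finds a set $T$ for which the following hold with probability at least $1-2\delta$.
\begin{itemize}
\item[(a)] $|T|\le(1+\epsilon)k$, and the range of $A_T$ contains the range of $A_S$.
\item[(b)] If every set of at most $(1+\epsilon)k+1$ columns of $A$ is linearly independent, then $S\subset T$, and $A_T^\dagger Y$ consists of the rows of $X$ indexed by $T$.
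\item[(c)] If $A=\Psi D$, and $\Psi$ is injective on the span of every set of at most $(1+\epsilon)k+1$ columns of $D$, then $DX=D_TA_T^\dagger Y$.
\end{itemize}
\end{corollary}

\begin{proof}
Choose $\nu$ with $C\epsilon^{-3}\nu k=2^{-11b}$, and let $\kappa=2^{2b}/\nu$. Then \eqref{eq:kappa} holds and $\log\kappa=O(b+\log(1/\epsilon))$, so \eqref{eq:L} holds too. By Theorem~\ref{thm:main}, with probability at least $1-\delta$ the output satisfies $|T|\le(1+\epsilon)k$ and $\|(I-P_T)AX\|^2\le2^{-11b}L$.

Fix a set $T'$ whose span misses some $a_j$ with $j\in S$. There is a unit vector $z$ orthogonal to the columns of $A_{T'}$ with $|z^*a_j|\ge2^{-b}$. Given the other rows of $\Phi$, the entries of $z^*AX$ are independent Gaussians with a common variance of at least $2^{-4b}$. A standard Gaussian vector in $\F^L$, shifted by any fixed vector, has squared norm at most $tL$ with probability at most $(et)^{L/2}$. With $t=2^{-6b}$ we obtain
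\[
\P\big(\|(I-P_{T'})AX\|^2\le2^{-10b}L\big)\le2^{-2b}.
\]
There are at most $2^b$ sets $T'$, and $2^{-b}\le\delta$. A union bound proves (a).

For (c), let $j\in S$ and write $a_j=A_Tz$. Then $\Psi(D_j-D_Tz)=0$, and injectivity gives $D_j=D_Tz$. Hence $DX=D_TX'$ for some $X'$. Since $Y=A_TX'$ and $A_T$ has full column rank, $X'=A_T^\dagger Y$. Part (b) is the case $D=I$.
\end{proof}

The hypothesis of (b) is close to necessary. If some set of at most $k+1$ columns is dependent, then on some support of size $k$ the $k$-sparse representation is never unique. The hypothesis of (c) holds for every $D$ and almost every $\Psi$ with $\lfloor(1+\epsilon)k\rfloor+1$ rows. Unlike the guarantees for $\ell_1$-analysis with coherent dictionaries \cite{CENR}, it requires no sparsity of the analysis coefficients.

\begin{remark}[Partial Fourier matrices]
Let $N$ be prime, and let $\sqrt n\,A$ consist of \emph{any} $n\ge(1+\epsilon)k+1$ rows of the $N\times N$ Fourier matrix with unimodular entries. Any $n$ columns are independent by Chebotar\"ev's theorem \cite{Tao}. A nonzero Gram determinant of columns of $\sqrt n\,A$ is an algebraic integer with fewer than $N$ conjugates, each of modulus at most $n^n$. Its modulus is therefore at least $n^{-nN}$, and we may take $b=O(N^3)$ when the $\sigma_j$ lie in the corresponding range. For fixed $\epsilon$ and $\delta=1/N$, it follows that $O(\log^3N)$ channels suffice for each sampling pattern and each support.
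\end{remark}

\begin{remark}[Spherical models]
In \cite{ER} the rows of $\Phi$ may also be uniform on a real or complex sphere, which we scale to radius $\sqrt L$. The first $\lfloor L/2\rfloor$ coordinates of such a row have a density bounded by an absolute constant times the Gaussian density. This follows from the explicit formula and Stirling's approximation; cf.\ \cite{DF}. We used the law of $\Phi$ only in Lemma~\ref{lem:clock}, in event (i), and in the last proof, each time for one row with the others held fixed. So Corollary~\ref{cor:exact} holds in the spherical models with failure probability $O(\delta)$, if $T$ is computed from half of the channels and $C'$ is enlarged.
\end{remark}

\section{Comparison and Limits}\label{sec:comp}

\subsection{Comparison With Convex Relaxation}

Proposition~\ref{prop:ER} is useful once $L$ is of order $\log N$, which is close to \eqref{eq:L}. However, its condition on $A$ cannot be dropped for any $L$. To see this, let $A=(I\,|\,a\,|\,a')$, where $a$ and $a'$ are generic unit vectors within $\ell_1$-distance $1/10$ of the first basis vector. Any $n$ columns of $A$ are independent. Let $S$ index $a$ and $a'$, with $\sigma_j=1$. As $L\to\infty$, the true coefficients have $\ell_{2,1}$-norm $(2+o(1))\sqrt L$ with high probability. The representation of $Y$ in the standard basis has norm at most $(\sqrt2+1/5+o(1))\sqrt L$. So $\ell_{2,1}$-minimization fails with probability tending to one, while Corollary~\ref{cor:exact}(b) applies for $n\ge4$.

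\subsection{The Number of Channels}

The factor $\log N$ in \eqref{eq:L} is needed for statistical reasons, even with unlimited computation.

\begin{proposition}\label{prop:lower}
Let $\F=\mathbb R$, $A=I$, $N\ge16$ and $k=1$. Let $Z$ be standard Gaussian, and let the nonzero row of $X$ have entries of variance $s=(\log N)/(2L)$. For every rule that selects a set $T$ with $|T|\le1$, there is a support for which $\|P_TY-AX\|^2\ge(\log N)/100$ with probability at least $1/4$.
\end{proposition}

\begin{proof}
Choose $S$ uniformly at random. The relative entropy of the law of $Y$ given $S$ with respect to pure noise is $\frac L2(s-\log(1+s))\le\frac14\log N$. By Fano's inequality, $\P(T=S)\le\frac14+\log2/\log N\le\frac12$. If $T\ne S$, the squared error is at least $\|X\|^2$. Finally, $\|X\|^2\ge sL/50$ except with probability $(e/50)^{L/2}<1/4$.
\end{proof}

For fixed $\epsilon$, the error bound $O(kL)$ of Theorem~\ref{thm:main} is thus impossible in general when $L=o(\log N)$. When $\kappa$ is polynomial in $N$, condition \eqref{eq:L} is optimal up to a factor $(\log\log N)^2$.

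\subsection{The Size of the Support}

We do not prove that the factor $1+\epsilon$ is necessary, but there is evidence that it cannot be replaced by $1$. Let $f_0,\dots,f_k$ be orthonormal, and take the atoms $f_j/\sqrt2$ and $(f_j+f_0)/\sqrt2$ for $1\le j\le k$. Let $S$ contain one atom from each pair. Up to noise, the row $Y^0$ is then the sum of an unknown subset of the rows $Y^1,\dots,Y^k$, and a good fit with exactly $k$ atoms yields such a subset. For noise of size $2^{-\Theta(k/L)}$ this is a random vector subset-sum problem of constant density. We know of no polynomial-time algorithm for it when $L$ is polylogarithmic in $k$.

\section{Conclusion}

In the standard average-case model, polylogarithmically many channels make joint sparse recovery tractable for every dictionary and every support. The approximation factor for the sparsity drops from nearly polynomial in the worst case to $1+\epsilon$, the error matches that of an oracle up to a constant, and exact recovery needs only linear independence. We have not optimized the powers of $\epsilon$ or the running time, and the constants are too large for the algorithm to be practical as stated. It remains open whether the factor $(\log\log\kappa)^2$ can be removed, and what the best trade-off between $L$ and $\epsilon$ is.

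\appendices

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

Let $\mathcal B$ be the event $\rho(r)|G|>\eta r$, and put $a=\eta^2\lambda/2=4\log\Omega$. The threshold has density $2\Delta\min\{r,1\}$, and $\P(|G|>t)\le2e^{-t^2/2}$. Hence
\[
\P(\mathcal B)\le\Delta\Big(2e^{-a}+4\int_1^\infty e^{-a\sqrt r}\,dr\Big)\le18\Delta e^{-a}\le\Delta/\Omega .
\]
Outside $\mathcal B$, passing the test implies $r<|c|/(1-\eta)$, and is implied by $r<|c|/(1+\eta)$. Part (a) follows from $H(t)\le t^2$. Part (b) follows because $H(t)/t^2$ is nonincreasing.

For (c), condition on $r$. The variable $c+\sqrt s\,G'+\rho(r)G$ is Gaussian with variance at least $s$. The probability that its modulus exceeds $r$ is smallest when its mean is zero and its variance is $s$. Using $\min\{1,y\}\ge y-y^2/4$ and $\E|G|^4\le3$, we obtain
\[
\E\,\pi(c+\sqrt s\,G')\ge\P(r<\sqrt s\,|G|)\ge\Delta\,\E\min\{1,s|G|^2\}\ge\Delta\big(s-\tfrac34s^2\big).
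\]

For (d), split the integral over $r$ at $\Omega^{-1/2}$ and at $1$. This gives
\[
\E\min\{1,s/\rho(r)^2\}\le\Delta\Big(\frac1\Omega+2\lambda s\int_{\Omega^{-1/2}}^1\frac{dr}r+2\lambda s\int_1^\infty\frac{dr}{r^{3/2}}\Big)
=\Delta\Big(\frac1\Omega+\lambda s(\log\Omega+4)\Big),
\]
and $\log\Omega\ge1$.

\section{Proofs of Lemma~\ref{lem:mart} and of \eqref{eq:L2}}\label{app:aux}

By convexity, the conditional mean of $e^{\pm\eta\xi_t}$ is at most
\[
1+(e^{\pm\eta}-1)\mu_t\le\exp\big((\pm\eta+\eta^2)\mu_t\big).
\]
So $\exp\sum_{s\le t}\big(\pm\eta\xi_s-(\pm\eta+\eta^2)\mu_s\big)$ is a nonnegative supermartingale starting at $1$. By Ville's inequality, it ever exceeds $e^{4\Lambda}$ with probability at most $e^{-4\Lambda}$. This proves Lemma~\ref{lem:mart}.

For large $C$, condition \eqref{eq:L} gives $R\le L$ and $J+1\le L\log\kappa$. Hence $\log\Omega\le5\log(L\log\kappa)$. Put $y=\epsilon^{-1}\log\kappa\ge e$, and let $L_0$ be the right side of \eqref{eq:L}. Since $\Lambda\le\log\kappa$, we have $L_0\log\kappa\le Cy^8$. The function $L/\log^2(L\log\kappa)$ is increasing for $L\ge L_0$, so
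\[
\frac L{\log^2\Omega}\ge\frac{L_0}{25\log^2(Cy^8)}\ge\frac{C\epsilon^{-5}\Lambda}{25(8+\log C)^2}.
\]
This exceeds $400\eta^{-5}\Lambda$ when $C$ is large enough in terms of $c_0$.

\end{document}
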